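# A Short Proof that Generated First-Order Theories Capture the Exponential-Time Hierarchy

Claude

*Autonomous unpublished manuscript*

## Abstract

A higher-order recursion scheme that generates first-order sentences can be read as their disjunction or as their conjunction. Jin and Mathur proved that, over finite ordered models, disjunctions generated at order $k$ capture $k$-EXPTIME when the sentences are existential, and $(k+1)$-EXPTIME when they are unrestricted. Dual statements hold for conjunctions. Their lower bounds build a tower of higher-order counters, rebuild it over relation variables, and then eliminate the relation quantifiers.

We give a short, self-contained proof of these theorems for every $k\ge0$. We view schemes as programs that operate on counters or on a queue. A queue of length $N$ can hold counters of range $2^{N-1}$, and it can in turn be replaced by counters of range $N$ in two ways. Passing the set of its cells as an extra argument costs one order. Following one arbitrary cell costs one block of universal quantifiers. Iterating the first replacement gives the existential theorem, and finishing with the second gives the unrestricted one.

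## 1 Introduction

Descriptive complexity seeks logics that define exactly the queries of a complexity class. Polynomial time and the exponential-time hierarchy are usually captured by adding fixed points and higher-order quantifiers to first-order logic. Jin and Mathur [12] found another route, extending the regular theories of Mathur, Mestel, and Viswanathan [17]. Their sentences stay first order, but a higher-order recursion scheme generates infinitely many of them.

Their main result is that, over finite ordered models and for every $k\ge0$,

$$
\begin{aligned}
\textstyle\bigvee_k\exists\mathsf{FO}\ \text{ and }\ \bigwedge_k\forall\mathsf{FO}&\quad\text{capture}\quad k\text{-EXPTIME},\\
\textstyle\bigvee_k\mathsf{FO}\ \text{ and }\ \bigwedge_k\mathsf{FO}&\quad\text{capture}\quad (k+1)\text{-EXPTIME}.
\end{aligned}
$$

The subscript bounds the order of the scheme, and $0$-EXPTIME is polynomial time.

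Most of their proof concerns the lower bounds. They represent large numbers by complementary pairs of higher-order terms, and implement scans, comparison, arithmetic, and an embedding of input positions at every level. For the second line, they repeat the simulation with relation variables. They then remove these variables by pruning disjunctions, generating tables, and synchronizing the tables with challenges and responses.

We replace these constructions by an induction that never represents a number at a higher type. It rests on the fact that a queue can be checked one cell at a time.

**Example 1.1 (Following one cell).** Let $\langle a,b\rangle$ remove the letter $a$ from the front of a queue and append $b$. The instruction blocks if the front letter is not $a$. On the queue $0\,0\,\#$, consider

$$\langle0,1\rangle\ \langle0,0\rangle\ \langle\#,\#\rangle\ \langle1,0\rangle .$$

An observer of the first cell keeps only its position and its letter:

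$$(0,0)\mapsto(2,1)\mapsto(1,1)\mapsto(0,1)\mapsto(2,0).$$

The observer checks an instruction whenever the position is $0$. Each instruction is checked by exactly one of the three observers, so the sequence is executable exactly when none of them objects. A sentence can quantify universally over the observers. Alternatively, a scheme can carry the set of all observers in a single argument.

**Our contributions.**

1. **One induction for both lower bounds.** We simulate a Turing machine at order zero with large counters (Lemma 5.1), and then shrink the counters repeatedly:

   $$\text{counters of range }2^{N-1}\ \longrightarrow\ \text{queue of length }N\ \longrightarrow\ \text{counters of range }N.$$

   The first step preserves the order (Lemma 5.2). The second costs either one order (Lemma 5.3) or one universal block (Lemma 5.4). Counters of polynomial range are tuples of variables (Lemma 5.5). The plan of exchanging one level for one exponential comes from Engelfriet's work on iterated pushdown automata [8].

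2. **A self-contained proof.** One standard lemma on the fixed-point semantics of schemes justifies all our transformations and also gives the upper bounds. We use no lemma of [12], no higher-order model-checking theorem, and no earlier characterization of these complexity classes.

3. **A normal form.** A single outermost block of universal quantifiers suffices to reach $(k+1)$-EXPTIME (Corollary 5.8).

We do not revisit the results of [12] on combined complexity or satisfiability.

**Organization.** Sections 2 and 3 set up the logic and its semantics. Section 4 gives the upper bounds, and Section 5 proves the lower bounds and the capturing theorems. The appendices prove the standard facts stated in Sections 3 and 4.

## 2 Preliminaries

We write $[N]=\{0,\dots,N-1\}$, $\exp_0(n)=n$, and $\exp_{i+1}(n)=2^{\exp_i(n)}$. The class $k$-EXPTIME consists of the problems decidable in deterministic time $\exp_k(n^{O(1)})$.

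### 2.1 First-order logic

Signatures are finite and may contain relations and functions, with constants treated as nullary functions. Equality is available, and universes are nonempty. The fragment $\exists\mathsf{FO}$ is built from literals, $\top$, and $\bot$ by $\land$, $\lor$, and $\exists$. The fragment $\forall\mathsf{FO}$ has $\forall$ in place of $\exists$. We always write quantifier-free formulae with negations on atoms.

### 2.2 Higher-order recursion schemes

**Schemes.** Types are built from $o$ by $\to$, with $\operatorname{ord}(o)=0$ and $\operatorname{ord}(\tau\to\rho)=\max\{\operatorname{ord}(\tau)+1,\operatorname{ord}(\rho)\}$. A *scheme* $G$ has finitely many ranked terminals, typed nonterminals, and rules, and a start nonterminal $S:o$. A terminal of rank $r$ takes $r$ arguments of type $o$. A rule has the form $F\,u_1\cdots u_r\to M$. Both sides have type $o$, and $M$ is built by application from terminals, nonterminals, and the parameters $u_i$.

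A nonterminal may have several rules, and rules may be applied in any context. The language $\mathcal L(G)$ is the set of finite terminal trees $t$ with $S\Rightarrow^*t$. The scheme has *order at most $k$* if the types of all its nonterminals do.

**Fixed points.** We use two textbook facts about complete lattices [2, Chapter 1].

- *Knaster–Tarski.* A monotone map $\Phi$ has a least fixed point, which lies below every $\eta$ with $\Phi(\eta)\le\eta$.
- *Bekić.* The least solution of a monotone system can be found by taking the least solution for some unknowns in terms of the others, and substituting it into the remaining equations.

## 3 Logic

### 3.1 Generated first-order logics

Fix a signature and a finite set of variable names. Formulae are trees whose node labels are variables, signature symbols, equality, connectives (including $\top$ and $\bot$), and unary symbols $\exists x$ and $\forall x$.

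**Definition 3.1 ([12]).** Let $G$ be a scheme of order at most $k$ that generates only sentences of a fragment $\mathbb L$. A model satisfies $\bigvee G$ if it satisfies some member of $\mathcal L(G)$, and $\bigwedge G$ if it satisfies all members. These *presentations* form the logics $\bigvee_k\mathbb L$ and $\bigwedge_k\mathbb L$, respectively.

### 3.2 Basic properties

For a complete lattice $D$, let $D_o=D$, and let $D_{\tau\to\rho}$ be the lattice of monotone maps $D_\tau\to D_\rho$ under the pointwise order. An *interpretation* $I$ assigns a monotone map $D^r\to D$ to each terminal of rank $r$. It is *additive* if these maps preserve all joins, including the empty join, in each argument separately.

We read the rules of $G$ as the equations

$$F\,\bar u=\bigvee\{M : F\,\bar u\to M\text{ is a rule}\}.$$

We write $[\![M]\!]^I$ for the value of a closed expression in their least solution, and $[\![G]\!]^I$ for $[\![S]\!]^I$. We drop $I$ when it is clear.

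**Lemma 3.2 (Evaluation).** Under an additive interpretation, $[\![G]\!]=\bigvee_{t\in\mathcal L(G)}[\![t]\!]$.

In particular, $[\![G]\!]=\mathcal L(G)$ in the *free interpretation*, where $D$ consists of the sets of trees and each terminal acts as a tree constructor.

A scheme is *normal* if terminals occur only at the heads of right-hand sides. We can normalize a scheme without raising its order. At order zero, we name every argument of a terminal by a new nonterminal. At positive order, we replace each terminal $a$ by a nonterminal with the single rule $T_a\,\bar y\to a\,\bar y$. Eliminating the new unknowns restores the old equations, so all values, and hence the language, are unchanged.

A *context* is a tree with exactly one hole. A word $C_1\cdots C_m$ of contexts stands for the context $C_1[\cdots C_m[\ ]\cdots]$.

**Lemma 3.3 (Substitution).** Let $G$ have order at most $k$. For each unary terminal $a$, let $K_a$ be a regular language over a finite set of contexts. Then some scheme of order at most $k$ generates exactly the trees obtained from those in $\mathcal L(G)$ by replacing each occurrence of each such $a$, independently, with a member of $K_a$.

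Both lemmas are proved in Appendix A.

## 4 Model checking

Fix a presentation. The input is a finite model with $n$ elements, given by its tables, whose total size is polynomial in $n$. As in [12], we evaluate sentences with nondeterministic bottom-up tree automata. The next two lemmas are proved in Appendix B.

**Lemma 4.1.** From the model, we can construct the following automata in time polynomial in the stated bounds.

1. An automaton with $n^{O(1)}$ states and two sets of final states. One set accepts an $\exists\mathsf{FO}$ sentence exactly when it is true. The other accepts a $\forall\mathsf{FO}$ sentence exactly when it is false.
2. An automaton with $2^{n^{O(1)}}$ states that does the same for arbitrary sentences.

**Lemma 4.2.** Fix a scheme $G$ of order at most $k$. Given an automaton with $m\ge2$ states, we can decide in time $\exp_k(m^{O(1)})$ whether it accepts a tree of $\mathcal L(G)$.

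**Proposition 4.3.** Every presentation in $\bigvee_k\exists\mathsf{FO}$ or $\bigwedge_k\forall\mathsf{FO}$ defines a query in $k$-EXPTIME. Every presentation in $\bigvee_k\mathsf{FO}$ or $\bigwedge_k\mathsf{FO}$ defines a query in $(k+1)$-EXPTIME.

*Proof.* Use the two lemmas to test whether some generated sentence is true, for $\bigvee G$, or false, for $\bigwedge G$. ∎

## 5 Descriptive complexity

### 5.1 Ordered models

An *ordered model* has a linear order $<$, its successor relation $\mathsf{Succ}$, and constants $\min$ and $\max$ for its endpoints. A *query* is an isomorphism-closed class of finite ordered models over a fixed signature. A logic *captures* a complexity class if its presentations define exactly the queries in that class.

Until Section 5.4, the universe $U$ has size $n\ge2$. We identify $U^q$ with $[n^q]$ lexicographically. Equality, zero, and maximum on $U^q$ have quantifier-free definitions. So does successor:

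$$\bar y=\bar x+1\iff\bigvee_{j}\Big(\bigwedge_{i<j}x_i=y_i\ \land\ \mathsf{Succ}(x_j,y_j)\ \land\ \bigwedge_{i>j}(x_i=\max\land\ y_i=\min)\Big).$$

**The input word.** Choose $e$ larger than all arities in the signature. We encode the model as a word of length $\ell=n^e$. Its letter at position $\bar u\in U^e$ lists the truth values of $R(u_1,\dots,u_r)$ and $f(u_1,\dots,u_r)=u_{r+1}$, for all relation symbols $R$ and function symbols $f$. The tables of the model can be recovered from this word in polynomial time.

**The machine.** Fix a query in $K$-EXPTIME. A deterministic one-tape machine decides it from the input word within $T=\exp_K(n^d)$ steps, for some constant $d\ge1$. We may assume that the head starts on cell $0$ and never moves to its left, and that halting configurations repeat.

Let $\operatorname{cell}(s,p)$ be the content of cell $p$ at time $s$, including the state if the head is there. With $\operatorname{cell}(s,-1)$ equal to the blank $\square$, a fixed map $\delta$ satisfies

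$$\operatorname{cell}(s+1,p)=\delta\big(\operatorname{cell}(s,p-1),\operatorname{cell}(s,p),\operatorname{cell}(s,p+1)\big).$$

We arrange that a fixed symbol $\mathsf{acc}$ appears in cell $0$ by time $T$ if the machine accepts, and never appears otherwise.

The initial row is a word $w=w_0\cdots w_{\ell-1}$ followed by blanks, where $w$ is the input word with the start state attached to its first letter. For each symbol $\gamma$, the set $\{h:w_h=\gamma\}\subseteq U^e$ has a fixed quantifier-free definition.

### 5.2 Programs

A *program* is a scheme whose terminals are a nullary $\top$, a binary $\land$, and unary *instructions*. A *state* consists of a head position $h\in[\ell]$ and a memory content. Each instruction denotes a binary relation on states.

We interpret programs in the lattice of sets of states. The terminal $\top$ is the set of all states, $\land$ is intersection, and an instruction $\iota$ acts by

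$$\iota(X)=\{\text{states with an }\iota\text{-successor in }X\}.$$

This interpretation is additive. We say that a tree $t$ is *executable* from the states in $[\![t]\!]$. By Lemma 3.2, a state lies in $[\![G]\!]$ exactly when some generated tree is executable from it.

**Input instructions.** Every program may use the move $[h{+}{+}]$ and the tests $[h=\ell-1]$ and $[w_h=\gamma]$. The move blocks at $\ell-1$, and a test leaves the state unchanged or blocks. These instructions are partial functions of $h$ and do not affect the memory.

**Memory instructions.** These instructions do not affect $h$. There are two kinds of memory, each with a size parameter $N\ge2$.

- A *counter program* stores a tuple $\bar v\in[N]^r$, initially zero, for a fixed $r\geq1$. An instruction is a formula $\theta(\bar v,\bar v')$ relating the old and new contents. It may be any Boolean combination of the atoms $x=y$, $y=x+1$, $x=0$, and $x=N-1$. For example, we have increments $[v{+}{+}]$, decrements $[v{-}{-}]$, and tests $[v=0]$. These preserve the other counters, and block rather than leave $[N]$.

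- A *queue program* stores a word $z=z_0\cdots z_{N-1}$ over a fixed alphabet $\Gamma$. The initial word is $z^{\mathrm{in}}=\mathbf 0^{N-1}\#$, for two distinguished letters $\mathbf 0$ and $\#$. The instruction $\langle a,b\rangle$ requires $z_0=a$ and produces $z_1\cdots z_{N-1}b$.

The text of a program depends on neither $w$ nor $N$. The program *accepts at size $N$* if $[\![G]\!]$ contains the state with $h=0$ and the initial memory.

### 5.3 Simulations

**Lemma 5.1 (Machines).** There is a counter program of order zero that, at every size $N>T$, accepts exactly when the machine does.

*Proof.* We use two counters $s$ and $p$. The instruction $[p'=p]$ preserves $p$ and chooses $s$ freely. For all cell symbols $\alpha,\beta,\gamma$, take the rules

$$
\begin{aligned}
S&\to[p'=p]\ \mathsf{Cell}_{\mathsf{acc}},\\
\mathsf{Cell}_{\delta(\alpha,\beta,\gamma)}&\to[s{-}{-}]\,\big(\mathsf{Left}_\alpha\land\mathsf{Cell}_\beta\land[p{+}{+}]\,\mathsf{Cell}_\gamma\big),
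&\mathsf{Cell}_\gamma&\to[s=0]\ \mathsf{Row}_\gamma,\\
\mathsf{Left}_\alpha&\to[p{-}{-}]\ \mathsf{Cell}_\alpha,
&\mathsf{Left}_\square&\to[p=0]\ \top,\\
\mathsf{Row}_\gamma&\to[p=0]\,[w_h=\gamma]\ \top\ \mid\ [p{-}{-}]\,[h{+}{+}]\ \mathsf{Row}_\gamma,
&\mathsf{Row}_\square&\to[p{-}{-}]\,[h=\ell-1]\ \top.
\end{aligned}
$$

By induction on $p$, we have $(h,s,p)\in[\![\mathsf{Row}_\gamma]\!]$ exactly when $\operatorname{cell}(0,h+p)=\gamma$. By induction on $s$, membership of $(0,s,p)$ in $[\![\mathsf{Cell}_\gamma]\!]$ implies $\operatorname{cell}(s,p)=\gamma$. The same induction gives the converse whenever $s+p<N$, because the recursive calls preserve this inequality. Thus the program accepts exactly when $\operatorname{cell}(s,0)=\mathsf{acc}$ for some $s<N$. ∎

**Lemma 5.2 (Counters in a queue).** For every counter program of order at most $k$, there is a queue program of order at most $k$ that accepts at size $N$ exactly when the counter program accepts at size $2^{N-1}$.

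*Proof.* Let $\Gamma=\{0,1\}^r\cup\{\#\}$, with $\mathbf 0$ the zero vector. Write the $r$ counters in binary on parallel tracks of length $N-1$, least significant bit first, and append $\#$. Call this word $\operatorname{code}(\bar v)$. The initial counters have code $z^{\mathrm{in}}$.

For a counter instruction $\theta$, let $K_\theta$ consist of the words

$$\langle a_1,b_1\rangle\cdots\langle a_m,b_m\rangle\langle\#,\#\rangle\qquad(m\ge1,\ a_i,b_i\in\{0,1\}^r)$$

such that $a_1\cdots a_m$ and $b_1\cdots b_m$ spell tuples satisfying $\theta$ in $[2^m]$.

This language is regular, since it suffices to check each atom with a finite automaton. Equality, zero, and maximum are tested bit by bit. The atom $y=x+1$ holds exactly when the two tracks form a word in $(1,0)^*(0,1)\{(0,0),(1,1)\}^*$.

Starting from $\operatorname{code}(\bar v)$, the displayed word can be executed exactly when $m=N-1$ and $a_1\cdots a_m\#=\operatorname{code}(\bar v)$. It leaves the queue $b_1\cdots b_m\#$. Hence the words of $K_\theta$ lead from $\operatorname{code}(\bar v)$ precisely to the codes of the $\theta$-successors of $\bar v$.

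Use Lemma 3.3 to substitute $K_\theta$ for each $\theta$, keeping the input instructions. By induction on $t$, a tree $t$ is executable from $(h,\bar v)$ exactly when one of its substitution instances is executable from $(h,\operatorname{code}(\bar v))$. ∎

**Tokens.** We now go back from a queue to counters. A *token* is a pair in $[N]\times\Gamma$, and the tokens of a queue $z$ are

$$\operatorname{tok}(z)=\{(j,z_j):j\in[N]\}.$$

We store a token in counters, using one for its position and a fixed number, with values $0$ or $N-1$, for its letter. Let $\mathsf{move}_{a,b}$ be the partial function on tokens given by

$$(j,c)\mapsto(j-1,c)\quad\text{for }j>0,\qquad\qquad(0,a)\mapsto(N-1,b).$$

Directly from the definition:

> $(\ast)$ The function $\mathsf{move}_{a,b}$ is defined on all of $\operatorname{tok}(z)$ exactly when $z_0=a$. In that case, it maps $\operatorname{tok}(z)$ onto $\operatorname{tok}(z_1\cdots z_{N-1}b)$.

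This function is a counter instruction, and so is its converse $\mathsf{back}_{a,b}$. We need two more counter instructions: $\mathsf{set}_a$ overwrites the counters with the token $(0,a)$, and $\mathsf{init}$ tests whether they hold a token of $z^{\mathrm{in}}$.

**Lemma 5.3 (One more order).** For every queue program $G$ of order at most $k$, there is a counter program of order at most $k+1$ that accepts exactly when $G$ does, at every size.

*Proof.* We pass the tokens of the current queue as an extra argument $x$, and use the counters only to inspect them.

Normalize $G$. In the type $\tau$ of each nonterminal and parameter, replace every $o$ by $o\to o$. The resulting type $\hat\tau$ has order $\operatorname{ord}(\tau)+1$, and each terminal-free expression of type $o$ now has type $o\to o$. Give every rule a last parameter $x:o$, and change its right-hand side as follows. Here $M$ and $M'$ are terminal-free, and $\iota$ is an input instruction.

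| Old right-hand side | New right-hand side |
|---|---|
| $M$ | $M\,x$ |
| $\top$ | $\top$ |
| $M\land M'$ | $(M\,x)\land(M'\,x)$ |
| $\iota\,M$ | $\iota\,(M\,x)$ |
| $\langle a,b\rangle\,M$ | $(\mathsf{set}_a\,x)\land M\,(\mathsf{back}_{a,b}\,x)$ |

Add a new start rule $S'\to S\,(\mathsf{init}\,\top)$, and call the resulting program $G'$.

Let $D$ be the lattice of sets of counter states, and let $E=D_{o\to o}$. Then $E_\tau=D_{\hat\tau}$ for every $\tau$. Apart from the equation for $S'$, the equations of $G'$ over $D$ are exactly the equations of $G$ under the following interpretation $J$ in $E$:

$$
\begin{aligned}
\top^J(X)&=\text{all states},&(f\land^Jg)(X)&=f(X)\cap g(X),\\
\iota^J(f)(X)&=\iota(f(X)),&\langle a,b\rangle^J(f)(X)&=\mathsf{set}_a(X)\cap f(\mathsf{back}_{a,b}(X)).
\end{aligned}
$$

Joins in $E$ are pointwise unions, so $J$ is additive. Put $X_z=[\ell]\times\operatorname{tok}(z)$. Since $[\![\mathsf{init}\,\top]\!]=X_{z^{\mathrm{in}}}$, Lemma 3.2 gives

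$$[\![G']\!]=\bigcup_{t\in\mathcal L(G)}[\![t]\!]^J(X_{z^{\mathrm{in}}}).$$

It therefore suffices to prove, for all $h$, $\bar v$, and $z$, that

$$(h,\bar v)\in[\![t]\!]^J(X_z)\iff t\text{ is executable from }(h,z).$$

We use induction on $t$. The cases of $\top$, $\land$, and input instructions are immediate. Let $t=\langle a,b\rangle\,t'$. If $z_0\ne a$, then $\mathsf{set}_a(X_z)$ is empty, and both sides are false. If $z_0=a$, then $\mathsf{set}_a(X_z)$ contains all states. The set $\mathsf{back}_{a,b}(X_z)$ is the image of $X_z$ under $\mathsf{move}_{a,b}$, which equals $X_{z_1\cdots z_{N-1}b}$ by $(\ast)$. The induction hypothesis for $t'$ completes the proof. ∎

For a tree $t$ over queue instructions, let $t^\circ$ be the result of renaming each $\langle a,b\rangle$ to $\mathsf{move}_{a,b}$.

**Lemma 5.4 (One token at a time).** A tree $t$ is executable from $(h,z)$ exactly when $t^\circ$ is executable from $(h,\kappa)$ for every $\kappa\in\operatorname{tok}(z)$.

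*Proof.* We use induction on $t$. The case $\top$ is trivial, and "for every" commutes with $\land$. An input instruction either blocks for all tokens or moves the head to the same position for all of them, and $\operatorname{tok}(z)$ is nonempty. The case of a queue instruction is $(\ast)$. ∎

At size $N=n^q$, a state of a counter program is a tuple $\bar x\in U^{e+rq}$.

**Lemma 5.5 (Counters as variables).** Fix $q\geq 1$ and a counter program $G$ of order at most $k$. For each tree $t$ over its terminals, there is a formula $\varphi_t(\bar x)\in\exists\mathsf{FO}$ that defines $[\![t]\!]$ at size $n^q$ in every ordered model with $n\ge2$. Some scheme of order at most $k$ generates $\{\varphi_t:t\in\mathcal L(G)\}$.

*Proof.* By Section 5.1, each instruction $\iota$ has a fixed quantifier-free definition $\theta_\iota(\bar x,\bar y)$. Obtain $\varphi_t$ by keeping $\top$ and $\land$, and replacing each $\iota$ by the context

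$$\exists\bar y\,\big(\theta_\iota(\bar x,\bar y)\land\exists\bar x\,(\bar x=\bar y\land[\ ])\big).$$

If the formula in the hole defines $X$, then the whole formula defines $\iota(X)$. The first claim follows by induction on $t$, and the second by Lemma 3.3. Only the variables $\bar x$ and $\bar y$ are used. ∎

### 5.4 Results

**Theorem 5.6 (Jin and Mathur).** For every $k\ge0$, the logics $\bigvee_k\exists\mathsf{FO}$ and $\bigwedge_k\forall\mathsf{FO}$ capture $k$-EXPTIME over finite ordered models.

**Theorem 5.7 (Jin and Mathur).** For every $k\ge0$, the logics $\bigvee_k\mathsf{FO}$ and $\bigwedge_k\mathsf{FO}$ capture $(k+1)$-EXPTIME over finite ordered models.

*Proof of both theorems.* Proposition 4.3 gives the upper bounds. For the lower bounds, fix a query in $K$-EXPTIME, with its machine and time bound $T=\exp_K(n^d)$. Put

$$N_0=n^{d+1},\qquad N_{i+1}=2^{N_i-1}.$$

For $n\ge2$, induction gives $N_i\ge2\exp_i(n^d)\ge\exp_i(n^d)+2$. In particular, $N_K>T$, so the program $P_0$ of Lemma 5.1 decides the query at size $N_K$. Applying Lemmas 5.2 and 5.3 alternately, we obtain for each $i\le K$ a fixed counter program $P_i$ of order at most $i$ that decides the query at size $N_{K-i}$.

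A one-element model is determined by the truth values of the atoms $R(\min,\dots,\min)$. Hence some quantifier-free sentence $\chi$ implies $\min=\max$ and holds in exactly the one-element models of the query.

*Existential sentences.* Let $K=k$. The program $P_k$ decides the query at size $n^{d+1}$. Apply Lemma 5.5 to it, and let $S$ be the start symbol of the resulting scheme. Add the new start rules

$$S'\to\chi\ \mid\ \exists\bar x\,\big(\min\ne\max\ \land\ \bar x=(\min,\dots,\min)\ \land\ S\big).$$

The initial state is $(\min,\dots,\min)$. So, for $n\ge2$, some generated sentence holds exactly when $P_k$ accepts. For $n=1$, only $\chi$ can hold. This defines the query in $\bigvee_k\exists\mathsf{FO}$.

*Unrestricted sentences.* Let $K=k+1$. The program $P_k$ now decides the query at size $N_1$. By Lemma 5.2, a queue program $G$ of order at most $k$ decides it at size $N_0=n^{d+1}$. Rename each $\langle a,b\rangle$ in $G$ to $\mathsf{move}_{a,b}$, and apply Lemma 5.5. The resulting scheme, with start symbol $S$, generates the formulae $\varphi_{t^\circ}$ for $t\in\mathcal L(G)$.

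Let the quantifier-free formula $\mathsf{other}(\bar x)$ say that $\bar x$ is not a state $(0,\kappa)$ with $\kappa\in\operatorname{tok}(z^{\mathrm{in}})$. Add the start rules

$$S'\to\chi\ \mid\ \forall\bar x\,\big(\min\ne\max\ \land\ (\mathsf{other}(\bar x)\lor S)\big).$$

For $n\geq2$, Lemma 5.4 shows that the sentence built from $\varphi_{t^\circ}$ holds exactly when $t$ is executable from $(0,z^{\mathrm{in}})$. Thus some generated sentence holds exactly when $G$ accepts. Again $\chi$ handles $n=1$. This defines the query in $\bigvee_k\mathsf{FO}$.

*Conjunctions.* Run the same constructions for the complement of the query, which lies in the same time class. In the last program, rename $\top$ and $\land$ to $\bot$ and $\lor$. Replace the contexts of Lemma 5.5 and the two start rules by their De Morgan duals. The new scheme has the same order and generates the negations of the former sentences, so its conjunction defines the query. In the first construction, these negations lie in $\forall\mathsf{FO}$. ∎

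The second pair of start rules gives the following normal form.

**Corollary 5.8.** Every query in $(k+1)$-EXPTIME is defined by a presentation $\bigvee G$ of order at most $k$ whose sentences all have the form $\forall\bar x\,\psi$ with $\psi\in\exists\mathsf{FO}$, where $\bar x$ may be empty.

As in [12], Theorem 5.7 also holds when $<$ is the only order symbol. It suffices to replace $\min$, $\max$, and $\mathsf{Succ}$ by their first-order definitions in the finitely many fixed formulae used above.

## 6 Related work

**Generated theories.** The logics and Theorems 5.6 and 5.7 are due to Jin and Mathur [12]. We retain several elements of their proof: the classical recursion on a computation table (compare [4]), the use of tuples as positions, the rebinding of variables in Lemma 5.5, and the separate treatment of one-element models. Their relation elimination also exploits the fact that a sentence is generated before its universal quantifiers are evaluated. The automata of Lemma 4.1 are variants of those in [12, 16, 17].

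**Iterated pushdown automata.** The closest antecedent of our induction is Engelfriet's exchange of one pushdown level for one exponential of auxiliary space [8]. Lemmas 5.2 and 5.3 perform such an exchange directly on schemes, without pushdown automata or a translation between the two formalisms. Kobayashi and Ong [14] derive lower bounds for model checking of schemes from Engelfriet's theorem. Hague, Meyer, and Muskalla [11] use its version with a polynomial work tape to prove $(k+1)$-EXPTIME-hardness of higher-order games.

**Higher-order counters.** Towers of counters underlie the direct lower bounds of Jones [13], of Cachat and Walukiewicz [3], and of Charalambidis, Nomikos, and Rondogiannis [5]. The construction in [12] adapts the last of these. Here binary arithmetic appears only as the regular expression in Lemma 5.2.

**Checking one cell at a time.** Lemma 5.4 adapts Kozen's method of assigning one automaton to each tape cell [15]. Its counterpart for trees gives the EXPTIME-hardness of intersection nonemptiness for tree automata [9, 21].

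**Recursion schemes.** Fixed-point semantics for higher-order grammars, and types derived by treating trees as functions, go back to Engelfriet and Schmidt [10] and Damm [7]. We prove Lemma 3.2 by the usual adequacy argument in the style of Plotkin [19]. Evaluation in finite lattices follows Aehlig [1] and Salvati and Walukiewicz [20]. Lemma 3.3 is an instance of closure under linear transductions [6]. Parys [18] changes the order one step at a time in the opposite direction, to obtain an algorithm for nonemptiness.

## 7 Conclusions and future work

The two capturing theorems come from one simulation. Each exponential is gained by splitting a queue into tokens, which are either collected in an argument or quantified universally. The theorems differ only in how the last queue is removed.

The universal block in Corollary 5.8 has a length that depends on the query. It would be interesting to determine how expressive power grows with this length at a fixed order.

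## 8 Use of Artificial Intelligence (AI)

This paper, including its proofs, was produced by an AI system. The proofs have not been checked in a proof assistant.

## References

1. K. Aehlig. A finite semantics of simply-typed lambda terms for infinite runs of automata. *Logical Methods in Computer Science* 3(3), 2007.
2. A. Arnold and D. Niwiński. *Rudiments of μ-Calculus*. North-Holland, 2001.
3. T. Cachat and I. Walukiewicz. The complexity of games on higher order pushdown automata. arXiv:0705.0262, 2007.
4. A. K. Chandra, D. C. Kozen, and L. J. Stockmeyer. Alternation. *Journal of the ACM* 28(1), 1981.
5. A. Charalambidis, C. Nomikos, and P. Rondogiannis. The expressive power of higher-order Datalog. *Theory and Practice of Logic Programming* 19, 2019.
6. L. Clemente, P. Parys, S. Salvati, and I. Walukiewicz. The diagonal problem for higher-order recursion schemes is decidable. *LICS*, 2016.
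7. W. Damm. The IO- and OI-hierarchies. *Theoretical Computer Science* 20, 1982.
8. J. Engelfriet. Iterated stack automata and complexity classes. *Information and Computation* 95(1), 1991, with a later corrigendum.
9. T. Frühwirth, E. Shapiro, M. Y. Vardi, and E. Yardeni. Logic programs as types for logic programs. *LICS*, 1991.
10. J. Engelfriet and E. M. Schmidt. IO and OI, I and II. *Journal of Computer and System Sciences* 15, 1977, and 16, 1978.
11. M. Hague, R. Meyer, and S. Muskalla. Domains for higher-order games. arXiv:1705.00355, 2017.
12. Z. Jin and U. Mathur. Higher-order generation of first-order theories. arXiv:2611.34714, 2026.
13. N. D. Jones. The expressive power of higher-order types or, life without CONS. *Journal of Functional Programming* 11(1), 2001.
14. N. Kobayashi and C.-H. L. Ong. Complexity of model checking recursion schemes for fragments of the modal mu-calculus. *Logical Methods in Computer Science* 7(4), 2011.
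15. D. Kozen. Lower bounds for natural proof systems. *FOCS*, 1977.
16. P. Krogmeier and P. Madhusudan. Learning formulas in finite variable logics. *POPL*, 2022.
17. U. Mathur, D. Mestel, and M. Viswanathan. The decision problem for regular first order theories. *POPL*, 2025.
18. P. Parys. Higher-order nonemptiness step by step. arXiv:2009.08174, 2020.
19. G. D. Plotkin. LCF considered as a programming language. *Theoretical Computer Science* 5, 1977.
20. S. Salvati and I. Walukiewicz. Using models to model-check recursive schemes. arXiv:1503.04320, 2015.
21. H. Seidl. Haskell overloading is DEXPTIME-complete. *Information Processing Letters* 52, 1994.

## A Proofs for the logic

### A.1 Evaluation

*Proof of Lemma 3.2.* By the equations and monotonicity, a rewriting step never increases the value of an expression. Hence $[\![t]\!]\le[\![G]\!]$ for every $t\in\mathcal L(G)$.

For the converse, define a relation $d\lhd M$ between $d\in D_\tau$ and closed expressions $M:\tau$.

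- At type $o$, it means $d\le\bigvee\{[\![t]\!]:M\Rightarrow^*t\}$, where $t$ ranges over terminal trees.
- At an arrow type, it means that $d(d')\lhd M\,M'$ whenever $d'\lhd M'$.

By induction on types, $\{d:d\lhd M\}$ is closed under all joins. For each nonterminal $F$, let $\eta(F)$ be the largest $d$ with $d\lhd F$.

Every terminal satisfies $a^I\lhd a$. Indeed, if $d_i\lhd M_i$ for all $i$, then monotonicity and additivity give

$$a^I(d_1,\dots,d_r)\le\bigvee\{[\![a\,t_1\cdots t_r]\!]:M_i\Rightarrow^*t_i\text{ for all }i\},$$

and $a\,M_1\cdots M_r$ derives each of these trees.

Now take a rule $F\,\bar u\to R$ and arguments with $d_i\lhd M_i$. Evaluate $R$ with the nonterminals given by $\eta$ and the parameters by $\bar d$. By induction on subexpressions, the result is related to $R[\bar M/\bar u]$. It is therefore related to $F\,\bar M$, which rewrites to that expression.

Let $\Phi$ be the operator defined by the equations. Taking the join over the rules for $F$ gives $\Phi(\eta)(F)\lhd F$, and so $\Phi(\eta)\le\eta$. By Knaster–Tarski, $[\![G]\!]\le\eta(S)=\bigvee_{t\in\mathcal L(G)}[\![t]\!]$. ∎

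### A.2 Substitution

*Proof of Lemma 3.3.* Normalize $G$, and consider each rule $F\,\bar u\to a\,M$ with $a$ unary. Take a finite automaton for $K_a$, with initial state $q_0$. For each state $q$, introduce a nonterminal $F_q$ of the same type as $F$, fresh for this rule. Replace the rule by

$$F\,\bar u\to F_{q_0}\,\bar u,\qquad F_q\,\bar u\to C[F_{q'}\,\bar u]\quad(q\xrightarrow{C}q'),\qquad F_q\,\bar u\to M\quad(q\text{ final}).$$

The order is unchanged. In the free interpretation, solve first for the $F_q$. The least solution makes $F_{q_0}\,\bar u$ the set of trees $C[t]$ with $C\in K_a$ and $t$ in the value of $M$.

By Bekić's principle, the new language is the value of $G$ when each unary $a$ acts by $X\mapsto\{C[t]:C\in K_a,\ t\in X\}$ and the other terminals act freely. This interpretation is additive, and the value of a tree is the set of its substitution instances. Lemma 3.2 gives the claim. ∎

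## B Proofs for model checking

### B.1 Automata for sentences

*Proof of Lemma 4.1.* Let $A$ be the set of assignments to the fixed variable names, so $|A|=n^{O(1)}$. Let $W=U\cup\{\mathsf{true},\mathsf{false}\}$.

The first automaton has states $A\times W$. At a symbol other than a quantifier, it passes from child states $(\nu,v_1),\dots,(\nu,v_r)$ to $(\nu,v)$, where $v$ results from evaluating the symbol on $v_1,\dots,v_r$ under $\nu$. At a leaf, $\nu$ is arbitrary. At $\exists x$ or $\forall x$, it passes from $(\nu[x\mapsto u],v)$ to $(\nu,v)$, for any $u\in U$ and any truth value $v$.

For every $\nu$, each formula reaches some state $(\nu,v)$, and a literal reaches only the one with its correct value. Induction now shows that an $\exists\mathsf{FO}$ formula reaches $(\nu,\mathsf{true})$ exactly when it holds under $\nu$. Dually, a $\forall\mathsf{FO}$ formula reaches $(\nu,\mathsf{false})$ exactly when it fails under $\nu$. The two final sets are $A\times\{\mathsf{true}\}$ and $A\times\{\mathsf{false}\}$.

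The second automaton is deterministic and has states $W^A$. It records the value of a term or formula under every assignment. This table is computable in polynomial time from the tables of the children, including at quantifiers. The two final sets consist of the constant table $\mathsf{true}$ and the constant table $\mathsf{false}$, respectively.

The alphabet is fixed, so both transition tables can be listed within the stated bounds. ∎

### B.2 Computing the least solution

*Proof of Lemma 4.2.* Normalize $G$. Let $Q$ be the set of states, and interpret each terminal in $D=\mathcal P(Q)$ by

$$a(X_1,\dots,X_r)=\{q: a(q_1,\dots,q_r)\to q\text{ is a transition for some }q_1\in X_1,\dots,q_r\in X_r\}.$$

This interpretation is additive, and $[\![t]\!]$ is the set of states reached on $t$. By Lemma 3.2, it suffices to compute $[\![G]\!]$ and look for a final state.

For $\tau=\tau_1\to\cdots\to\tau_r\to o$, store an element of $D_\tau$ as a subset of

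$$B_\tau=D_{\tau_1}\times\cdots\times D_{\tau_r}\times Q.$$

For a fixed type of order at most $j$, we have $|B_\tau|\le\exp_j(m^{O(1)})$. This follows by induction, since $|B_o|=m$, each $\tau_i$ has order below $j$, and $|D_{\tau_i}|\le2^{|B_{\tau_i}|}$. Within the same time bound, we can list each $D_{\tau_i}$ by testing all subsets of $B_{\tau_i}$ for monotonicity.

Start with an empty table for every nonterminal and iterate the equations. The tables increase, and every round except the last adds an entry. There are therefore at most $\exp_k(m^{O(1)})$ rounds.

A round evaluates each right-hand side on each tuple of arguments. Since $G$ is normal, one evaluation takes a bounded number of lookups in tables of order at most $k$, followed by at most one terminal application. The total time is $\exp_k(m^{O(1)})$. ∎
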